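\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}\newcommand{\cB}{\mathcal B}
\newcommand{\sF}{\mathscr F}\newcommand{\sP}{\mathscr P}\newcommand{\sQ}{\mathscr Q}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Birkhoff maps of any order]{The Gibbs measure of the cubic NLS and fractional NLS under Birkhoff maps of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a change of variable formula for the Gibbs measure of the periodic cubic NLS with dispersion $|D_x|^{2\alpha}$ under the first Birkhoff transformation, in the whole range $\frac12<\alpha\le1$. For $\alpha=1$ we extend it to normal forms of every order, as conjectured by Genovese, Luc\`a and Montalto. For $\alpha<1$ we extend it to every order when the divisors below an arbitrary positive threshold are treated as resonant. Without a threshold, we show that the normalising vector fields of high order diverge.
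\end{abstract}
\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{nls}
\partial_tu=i\big(|D_x|^{2\alpha}u+\sigma|u|^2u\big),\qquad x\in\T=\R/2\pi\Z,\quad\sigma=\pm1,\quad \tfrac12<\alpha\le1 .
\end{equation}
We give $\T$ total measure one and write $u=\sum_nu_ne^{inx}$ and $\omega_n=|n|^{2\alpha}$. The mass and the energy are
$$
M=\|u\|_{L^2}^2,\qquad H=K+V,\qquad K=\sum_n\omega_n|u_n|^2,\qquad V=\frac\sigma2\|u\|_{L^4}^4 .
$$
Let $\gamma$ be the law of $\sum_ng_n(1+\omega_n)^{-1/2}e^{inx}$, where the $g_n$ are independent standard complex Gaussians. For $R>0$ the Gibbs measure is
$$
\rho=e^{-V}\tilde\gamma,\qquad\tilde\gamma=1_{\{\|u\|_{L^2}\le R\}}\gamma .
$$
It was constructed in \cite{LRS,B94} for $\alpha=1$. For fractional dispersion, the measure and its invariance under \eqref{nls} are studied in \cite{ST,LW1,LW2}.

We ask how $\rho$ changes under the transformations that put $H$ in Birkhoff normal form. Write $X_F(u)_n=i\partial_{\bar u_n}F$ for the Hamiltonian vector field of $F$, $\Phi^F_t$ for its flow, and $\ad_FG=\{G,F\}=DG[X_F]$. The \emph{divisor} of a monomial $\fn=u_{n_1}\cdots u_{n_k}\bar u_{m_1}\cdots\bar u_{m_k}$ is $\Omega(\fn)=\sum_i(\omega_{n_i}-\omega_{m_i})$. One has $\{K,\fn\}=-i\Omega(\fn)\fn$.

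Fix $\kappa\ge0$, and set $\kappa_2=0$ and $\kappa_k=\kappa$ for $k\ge3$. Starting from $H^{(1)}=H$, let $P_k=\sum_\fn c_\fn\fn$ be the part of degree $2k$ of $H^{(k-1)}$, and define
\begin{equation}\label{lie}
Q_k=\sum_{|\Omega(\fn)|>\kappa_k}c_\fn\fn,\qquad Z_k=P_k-Q_k,\qquad F_k=\sum_{|\Omega(\fn)|>\kappa_k}\frac{c_\fn\fn}{i\Omega(\fn)},\qquad H^{(k)}=e^{\ad_{F_k}}H^{(k-1)} .
\end{equation}
Then $\{K,F_k\}=-Q_k$. The \emph{Birkhoff map of order $r$} is $\Psi_r=\Phi_1^{F_2}\circ\dots\circ\Phi_1^{F_r}$, and
\begin{equation}\label{nf}
H\circ\Psi_r=K+Z_2+\dots+Z_r+O(|u|^{2r+2}).
\end{equation}
The choice $\kappa=0$ gives the exact normal form. If $\alpha=1$ the divisors are integers, so every $\kappa<1$ gives the exact normal form.

Genovese, Luc\`a and Montalto \cite{GLM} proved a change of variable formula for $\rho$ under the first step, assuming $\alpha>\frac{1+\sqrt{97}}{12}\approx0.904$. They conjectured an analogous formula at every order. We know of no later progress on either question.

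We work in the separable Banach space
$$
\W^s=\{u:\jb n^su_n\to0\},\qquad\|u\|_s=\sup_n\jb n^s|u_n|,\qquad\tfrac12<s<\alpha .
$$
It embeds in $L^2$ and has full $\gamma$-measure. Its balls have positive measure, and $\|u\|_s$ has finite moments. Since $H=\infty$ almost surely, $\{H,F\}$ will denote the limit in $\gamma$-measure of $\{H,F\}(\Pi_Nu)$, where $\Pi_N$ projects on the frequencies $|n|\le N$. The existence of this limit, and the almost sure convergence of the time integrals below, are part of our statements. For smooth $u$, $\{H,F\}(\Phi^F_\tau u)$ equals $\frac d{d\tau}H(\Phi^F_\tau u)$.

\begin{theorem}\label{th1}
Let $\alpha\in(\frac12,1]$ and $F=F_2$. The flow $\Phi_t=\Phi^F_t$ exists in $\W^s$ for all $t\in\R$, for $\gamma$-almost every initial datum. For every $t$ and every Borel set $A$,
\begin{equation}\label{cov}
\rho(\Phi_t(A))=\int_Af_t\,d\rho,\qquad f_t(u)=\exp\Big(-\int_0^t\{H,F\}(\Phi_\tau u)\,d\tau\Big).
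\end{equation}
Moreover $f_t$ and $1/f_t$ belong to $L^p(\rho)$ for all $p<\infty$.
\end{theorem}

The sign convention of \cite{GLM} corresponds to $t=-1$. The lower bound on $\alpha$ cannot be improved: for $\alpha\le\frac12$ one has $M=\infty$ almost surely, so that $\rho=0$.

\begin{theorem}\label{th2}
Let $r\ge2$. Assume either $\alpha=1$ and $\kappa\ge0$, or $\alpha\in(\frac12,1)$ and $\kappa>0$. Let $D\subset\W^s$ be the set on which the composition $\Psi_r$ is defined.

$(i)$ The set $D$ is an open neighbourhood of $0$, and for every Borel set $A\subset D$
\begin{equation}\label{covr}
\rho(\Psi_r(A))=\int_A\exp\Big(-\sum_{k=2}^r\int_0^1\{H,F_k\}\big(\Phi^{F_k}_\tau\circ\Phi_1^{F_{k+1}}\circ\dots\circ\Phi_1^{F_r}(u)\big)\,d\tau\Big)\rho(du).
\end{equation}

$(ii)$ If $\alpha=1$, then $D=\W^s$ and $\Psi_r$ extends to a homeomorphism of $L^2$. The density in \eqref{covr} and its reciprocal belong to $L^p(\rho)$ for all $p<\infty$.

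$(iii)$ Given any ball of $\W^s$, there is a smooth function $\chi$ of the actions $|u_n|^2$, equal to $1$ on that ball, with the following property. If each $F_k$ is replaced by $\chi F_k$, then $D=\W^s$, formula \eqref{covr} holds, and the density and its reciprocal belong to $L^p(\rho)$ for all $p<\infty$.
\end{theorem}

The exponent in \eqref{covr} is formally $H-H\circ\Psi_r$. Taking a ball centred at $0$ in $(iii)$ leaves \eqref{nf} unchanged. So for every $\alpha$ and $r$ there is a globally defined normalising map for which the formula holds. Parts $(i)$ and $(ii)$ prove the conjecture of \cite{GLM} for the cubic NLS. For every fractional $\alpha$, on the other hand, the exact scheme breaks down at a finite order.

\begin{theorem}\label{th3}
Let $\alpha\in(\frac12,1)$, $\kappa=0$ and $k>2+\frac{3\alpha}{1-\alpha}$. Then the zero Fourier mode of $X_{F_k}(\Pi_Nu)$ tends to infinity in $\gamma$-measure as $N\to\infty$.
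\end{theorem}

We do not prove that $D$ has full measure when $\alpha<1$, $r\ge3$ and the generators are not cut off. Also, Theorem \ref{th3} concerns the scheme \eqref{lie}, and says nothing about normal forms with amplitude-dependent divisors.

Two estimates allow us to reach $\alpha>\frac12$ at every order. The first shows that all the $X_{F_k}$ are smoothing on $\W^s$. The second is a martingale bound in the Fourier phases, which gives exponential moments of $Q_k$ on balls of $\W^s$. The other ingredients have precedents. For $\alpha=1$, the tree expansion with the divisor bound follows Guo, Kwon and Oh \cite{GKO}. Decomposing a Hamiltonian along level sets of $\Omega$ goes back to \cite{B04}; see also \cite{BGR}. Related lattice counts appear in \cite{ST,LW2}, and normal forms with a threshold are used for instance in \cite{BG}. Like \cite{GLM}, we transport the measure by truncated flows, following \cite{Tz,GLT}. Our bound on the truncated densities is a localised form of an argument of Cruzeiro \cite{Cr}.

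Section \ref{s2} describes the structure of the normal form. Sections \ref{s3} and \ref{s4} contain the deterministic estimates, for $\alpha=1$ and for general $\alpha$ respectively. The probabilistic estimates are in Section \ref{s5}. We prove quasi-invariance in Section \ref{s6} and identify the density in Section \ref{s7}. Theorem \ref{th3} is proved in Section \ref{s8}.

\subsection*{Notations}
We set $\jb n=(1+n^2)^{1/2}$ and $w_n=\jb n^{-s}$. The open ball of $\W^s$ with centre $0$ and radius $L$ is $B_s(L)$, and $B(R)=\{u\in\W^s:\|u\|_{L^2}\le R\}$. The closed interval with endpoints $0$ and $t$ is $I_t$. Constants in $\lesssim$ and $\simeq$ may depend on $\alpha,s,\kappa$ and the order, but never on frequencies or on $N$. All polynomials in \eqref{lie} conserve momentum, so they and their vector fields are finite sums on trigonometric polynomials.

\section{The normal form transformations}\label{s2}

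Until Section \ref{s8} we assume $\kappa>0$, which is no restriction if $\alpha=1$. With $\omega(\xi)=|\xi|^{2\alpha}$, put
$$
\Omega(n,a,b)=\omega_{n+a+b}-\omega_{n+a}-\omega_{n+b}+\omega_n=\int_0^a\!\!\int_0^b\omega''(n+x+y)\,dy\,dx .
$$
This has the sign of $ab$. If the four frequencies are $O(N)$, the integral gives the known bound (see \cite[Lemma 2.4]{FT})
\begin{equation}\label{div}
|\Omega(n,a,b)|\gtrsim|ab|N^{2\alpha-2}.
\end{equation}
Hence the quartic resonances are trivial, and
\begin{equation}\label{Z2}
Z_2=\sigma M^2-\frac\sigma2\sum_n|u_n|^4 .
\end{equation}
The term $M^2$ commutes with every $F_k$. We encode the other terms by trees.

A \emph{diagram} of order $d\ge1$ is a tree with $d$ vertices, each carrying two half-edges of sign $+$ and two of sign $-$. Each edge joins two half-edges of opposite signs. The $2d+2$ free half-edges are the \emph{legs}. A \emph{labelling} $\ell$ assigns an integer to each edge and each leg. At every vertex $v$, the labels $n_1,n_2$ of sign $+$ and $n_3,n_4$ of sign $-$ are required to satisfy $n_1+n_2=n_3+n_4$, and
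$$
\text{either }\{n_1,n_2\}\cap\{n_3,n_4\}=\emptyset\quad\text{or }n_1=n_2=n_3=n_4 .
$$
A labelling is determined by its values on the legs. Set $\Omega_v=\omega_{n_1}+\omega_{n_2}-\omega_{n_3}-\omega_{n_4}$. Put $\lambda_v=1+|\Omega_v|^{-1}$ if $\Omega_v\ne0$, and $\lambda_v=1$ otherwise. A leg $e$ carries the factor $u^e=u_{\ell(e)}$ if its sign is $+$, and $u^e=\bar u_{\ell(e)}$ otherwise. The divisor of $\prod_eu^e$ is $\sum_v\Omega_v$.

We consider coefficients $c(\ell)$ such that, for some basis $\Lambda_1,\dots,\Lambda_d$ of linear forms on $\R^d$,
\begin{equation}\label{coef}
|c(\ell)|\lesssim\prod_v\lambda_v\prod_{i=1}^d\jb{\Lambda_i(\vec\Omega)}^{-1},\qquad\vec\Omega=(\Omega_v)_v .
\end{equation}
\begin{itemize}
\item $\sF$ is the linear span of the series $\sum_\ell c(\ell)\prod_eu^e$, each taken over the labellings of one diagram and satisfying \eqref{coef}.
\item $\sP$ is defined in the same way, except that $\Lambda_d(\vec\Omega)=\sum_v\Omega_v$ and the factor $i=d$ is omitted from \eqref{coef}.
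\item A \emph{field} of order $d\ge1$ is a finite sum of maps
$$
Y(u)_n=\sum_{\ell(e_0)=n}c(\ell)\prod_{e\ne e_0}u^e,
$$
where $e_0$ is a leg of sign $-$ in a diagram of order $d$, and $c$ satisfies \eqref{coef}. The identity map is a field of order $0$.
\item $\sQ$ is the linear span of $M^2$, of $\sF$, and of the integrals $\int_\T Y_1Y_2\overline{Y_3Y_4}$, where the $Y_i$ are fields.
\end{itemize}
If $G\in\sF$ is homogeneous, then $X_G$ is a field, and $G=\sum_n\bar u_nY(u)_n$ for some field $Y$.

\begin{lemma}\label{structure}
For every $k\ge2$ we have $F_k\in\sF$ and $Q_k\in\sQ$.
\end{lemma}
\begin{proof}
A Poisson bracket joins a leg of one diagram to a leg of opposite sign of another, and multiplies the two coefficients by each other and by $\pm i$. The union of the two bases is a basis for the new diagram. Hence the bracket with a real homogeneous $F\in\sF$ preserves $\sF$ and sends fields to fields. By the Leibniz rule it preserves $\sQ$. It also preserves $\sP$. Indeed, the forms attached to $F$ span all forms in the divisors of its vertices, so $\Lambda_d$ may be replaced by the sum of the $\Omega_v$ over the whole new diagram.

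We show by induction that all homogeneous parts of $H^{(k)}-K-\sigma M^2$ lie in $\sP\cap\sQ$. This holds for $k=1$ by \eqref{Z2}. Assume it for $k-1$. If $k\ge3$, the bounds
$$
1_{|\Omega|\le\kappa}\lesssim\jb\Omega^{-1},\qquad1_{|\Omega|>\kappa}|\Omega|^{-1}\lesssim\jb\Omega^{-1}
$$
supply the missing factor in \eqref{coef}, so $Z_k,F_k\in\sF$. If $k=2$, then $Z_2-\sigma M^2\in\sF$, and $F_2\in\sF$ because $|\Omega_v|^{-1}\le\lambda_v\jb{\Omega_v}^{-1}$. In both cases $Q_k\in\sP$ and $Q_k=P_k-Z_k\in\sQ$. Since $\{K,F_k\}=-Q_k$ and $\{M^2,F_k\}=0$, the new terms of $H^{(k)}$ are $-Q_k$ and iterated brackets of elements of $\sP\cap\sQ$ with $F_k$.
\end{proof}

We shall also use that
\begin{equation}\label{sum}
\sum_{m\in\Z^d}\Big(\prod_v\jb{m_v}^\theta\prod_{i=1}^d\jb{\Lambda_i(m)}^{-1}\Big)^p<\infty\qquad\text{if }\theta\ge0\text{ and }(1-d\theta)p>1 .
\end{equation}
To see this, use $\jb{m_v}\lesssim\prod_i\jb{\Lambda_i(m)}$, compare the sum with an integral, and take the $\Lambda_i$ as coordinates.

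\section{The flows for the cubic NLS}\label{s3}

\begin{lemma}\label{cubic}
Let $\alpha=1$ and $a\ge0$. A field $Y$ of order $d$ is Lipschitz on bounded subsets of $L^2$, and
$$
\|Y(u)\|_{H^a}\lesssim\|u\|_{L^2}^{2d}\|u\|_{H^a},\qquad\|Y(u)\|_s\lesssim\|u\|_{L^2}^{2d}\|u\|_s .
$$
\end{lemma}
\begin{proof}
Here $\Omega(n,a,b)=2ab$, so $\lambda_v\le2$. Given one label at $v$ and the value $m_v$ of $\Omega_v$, the divisor bound leaves $O(\jb{m_v}^{2\theta})$ choices for the other three labels, for any $\theta>0$. There is only one choice if $m_v=0$. Moving away from $e_0$ and using \eqref{sum} with $p=2$, we get $\sup_n\sum_{\ell(e_0)=n}|c(\ell)|^2<\infty$. By Cauchy--Schwarz,
$$
|Y(u)_n|^2\lesssim\sum_{j_1-j_2+\dots+j_{2d+1}=n}\ \prod_i|u_{j_i}|^2 .
$$
The two estimates follow from $\jb n\lesssim\max_i\jb{j_i}$ and Young's inequality. The same bound holds for the associated multilinear map, which gives the Lipschitz property.
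\end{proof}

Since $M$ is conserved, for $\alpha=1$ every flow $\Phi_t^{F_k}$ is a group of homeomorphisms of $L^2$.

\section{The flows for the fractional NLS}\label{s4}

In this section $\alpha\in(\frac12,1]$. We begin with a single vertex. For $(a,b)$ with $ab\ne0$ or $a=b=0$, let $\lambda$ be the weight $\lambda_v$ attached to $\Omega(n,a,b)$. Let $\mu$ be the largest of $\jb n,\jb{n+a},\jb{n+b},\jb{n+a+b}$. Summing over such pairs, define
$$
S_\delta(n,m)=\sum_{|\Omega(n,a,b)-m|\le1}\lambda\,\mu^\delta\,\frac{w_{n+a}w_{n+b}w_{n+a+b}}{w_n},\qquad n,m\in\Z .
$$

\begin{lemma}\label{vertex}
Let $q=4/(s-\frac12)$. For every $\theta>0$ there is $\delta>0$ such that
$$
\sup_n\big\|\jb m^{-\theta}S_\delta(n,m)\big\|_{\ell^q_m}<\infty .
$$
\end{lemma}
\begin{proof}
The term $a=b=0$ is at most $1$ when $\delta\le1$, and it occurs for three values of $m$. For the other terms put $j_1=n+a$, $j_2=n+b$, $j_3=n+a+b$, and assume by symmetry $|j_1|\le|j_2|$. Restrict the sum so that the $\jb{j_i}$, in increasing order, have dyadic sizes $N_1\le N_2\le N$. Call $S$ the resulting part of $S_0(n,m)$. We have $\jb n\lesssim N\simeq\mu$, and the quotient of weights is $\simeq\jb n^s(N_1N_2N)^{-s}$.

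Write $N_2\ll N$ for $N_2\le N/100$. In that case $\jb n\simeq|a|\simeq N$, so $|\Omega|\gtrsim N^{2\alpha-1}$ by \eqref{div}. Thus, whenever $S\neq0$,
\begin{equation}\label{Nm}
N\lesssim N_2\jb m^{1/(2\alpha-1)} .
\end{equation}
We claim that
\begin{equation}\label{Sb}
S\lesssim N_2^{1/2-s}.
\end{equation}
For fixed $a$, the function $b\mapsto\Omega(n,a,b)$ is monotone and vanishes at $0$. Its increments $\Omega(n+b,a,1)$ have modulus $\gtrsim|a|N^{2\alpha-2}$ for $|b|\lesssim N$. Hence
\begin{equation}\label{count}
\sum_{b}\lambda\lesssim1+\frac{N^{2-2\alpha}\log(2N)}{|a|},
\end{equation}
where the sum is over the values of $b$ that occur in $S$.

\emph{Case 1: $\jb{j_1}\le10\jb{j_3}$.} Then $|j_1|\lesssim N_1$. If $N_2\ll N$, \eqref{count} gives $\sum_{a,b}\lambda\lesssim N_1$, so $S\lesssim N_1(N_1N_2)^{-s}\le N_2^{1-2s}$. If $N_2\simeq N$, we use
$$
\sum_{|j_1|\lesssim N_1,\ j_1\ne n}|j_1-n|^{-1}\lesssim\log(2N)\min(1,N_1/\jb n)
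$$
and $N^{2-2\alpha}\log^2(2N)\lesssim N$. These give $\sum_{a,b}\lambda\lesssim N\min(1,N_1/\jb n)\le N(N_1/\jb n)^s$, so $S\lesssim N^{1-2s}$.

\emph{Case 2: $\jb{j_1}>10\jb{j_3}$.} Now $j_3,j_1,j_2$ have sizes $N_1,N_2,N$, and $|a|=|j_3-j_2|\simeq N$. So $\lambda\lesssim1$, and each $j_1$ occurs in $O(1)$ terms. It suffices to show that $S$ has $O((N_1N_2)^{1/2})$ terms.

Put $x=j_2-j_1$. For fixed $j_3$,
$$
\Omega=\omega_n+\omega_{j_3}-\omega\Big(\frac{n+j_3+x}2\Big)-\omega\Big(\frac{n+j_3-x}2\Big).
$$
This is an even concave function of $x$, whose derivative has modulus $\gtrsim|x|/N$ for $|x|\lesssim N$. Hence the number of terms with $|x|\ge X$ is $O(N_1(1+N/X))$. If $N_2\ll N$, then $|x|\simeq N$ and there are $O(N_1)$ terms. If $N_2\simeq N$, take $X=(N_1N)^{1/2}$. There are $O(X)$ terms with $|x|\ge X$. The others satisfy $|2j_1-n|=|j_3-x|\lesssim X$, so there are $O(X)$ of them too. This proves \eqref{Sb}.

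For fixed $n$ there are $O(N_2^2)$ triples $(j_1,j_2,j_3)$ of the given sizes. So $S\ne0$ for $O(N_2^2)$ values of $m$, and $\|S\|_{\ell^q_m}\lesssim N_2^{1/2-s+2/q}=N_2^{-2/q}$. Choose $2\delta=\min(2/q,(2\alpha-1)\theta)$. By \eqref{Nm}, $N^{2\delta}\lesssim N_2^{2/q}\jb m^\theta$. The dyadic block therefore contributes $O(N^{-\delta})$, which is summable over $N_1\le N_2\le N$.
\end{proof}

\begin{proposition}\label{tree}
Let $c$ satisfy \eqref{coef}. There is $\delta>0$ such that, for any leg $e_1$ of either sign,
$$
\sum_{\ell(e_1)=n}|c(\ell)|\prod_{e\ne e_1}w_{\ell(e)}\lesssim\jb n^{-\delta}w_n .
$$
\end{proposition}
\begin{proof}
Let $q'$ be the exponent conjugate to $q$. Choose $\theta>0$ with $(1-d\theta)q'>1$, and take $\delta$ from Lemma \ref{vertex}. Root the tree at $e_1$. At a vertex $v$, let $n_v$ be the label of the half-edge pointing to the root. Let $\pi_v$ be the product of the weights $w$ of the other three labels, divided by $w_{n_v}$. Then $\prod_v\pi_v=w_n^{-1}\prod_{e\ne e_1}w_{\ell(e)}$. For $m\in\Z^d$ put
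$$
T(n,m)=\sum_{\substack{\ell(e_1)=n\\|\Omega_v-m_v|\le1\ \forall v}}\ \prod_v\jb{m_v}^{-\theta}\lambda_v\jb{n_v}^\delta\pi_v .
$$
We claim that $\sup_n\|T(n,\cdot)\|_{\ell^q(\Z^d)}<\infty$. Write $T$ as a sum over the labels at the first vertex. Each summand contains the analogous quantities for the (at most three) subtrees, and these depend on disjoint sets of variables $m_v$. Take the $\ell^q$ norm in those variables by Minkowski's inequality and induction on $d$. Then take it in the remaining variable by Lemma \ref{vertex}. This proves the claim.

The sum in the statement is bounded by a constant times
$$
\jb n^{-\delta}w_n\sum_mT(n,m)\prod_v\jb{m_v}^\theta\prod_i\jb{\Lambda_i(m)}^{-1},
$$
and we conclude by H\"older's inequality and \eqref{sum}.
\end{proof}

Thus every field is a bounded polynomial map of $\W^s$ into itself. Since $w\in\ell^2$, every element of $\sF$ is a bounded polynomial on $\W^s$. As $|n|$ is at most $2d+1$ times the largest label of another leg, we also get
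\begin{equation}\label{tame}
\|Y(u)\|_{s'}\lesssim\|u\|_s^{2d}\|u\|_{s'},\qquad s'\ge s .
\end{equation}
In particular $\Psi_r$ is analytic near $0$ in $\W^{s'}$. For $s'>\alpha+\frac12$, Taylor's formula then gives \eqref{nf} with remainder $O(\|u\|_{s'}^{2r+2})$.

We now define the cutoff of Theorem \ref{th2}$(iii)$. Fix $s_0\in(\frac12,s)$ and an integer $l$ with $2l(s-s_0)\ge3$. Set
$$
\chi=\varphi(\mathcal N),\qquad\mathcal N(u)=\sum_n\jb n^{2ls_0}|u_n|^{2l},\qquad\varphi\in C_c^\infty(\R).
$$
We have $\|u\|_{s_0}^{2l}\le\mathcal N(u)\lesssim\|u\|_s^{2l}$. So $\|u\|_{s_0}$ is bounded on the support of $\chi$, and $\varphi$ can be chosen so that $\chi=1$ on a given ball of $\W^s$. Moreover
\begin{equation}\label{Xchi}
X_{\chi F_k}=\chi X_{F_k}+F_k\varphi'(\mathcal N)X_{\mathcal N},\qquad|X_{\mathcal N}(u)_n|\lesssim\jb n^{-2}\|u\|_s^{2l-1}.
\end{equation}

From now on $F$ denotes either $F_k$ or $\chi F_k$. In both cases $X_F$ has polynomial growth on $\W^s$ and is Lipschitz on bounded sets, and $\{M,F\}=0$. Let $\Phi_t$ be its maximal flow, and let $D_t$ be the open set of data whose solution exists on $I_t$. Then $\Phi_t:D_t\to D_{-t}$ is a homeomorphism preserving $M$.

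Let $\Phi^N_t$ be the flow of $\Pi_NX_F\Pi_N$. It fixes the modes $|n|>N$ and acts on the others as a Hamiltonian flow. It preserves $M$, so it is global.

\begin{lemma}\label{flow}
$(i)$ If $u\in D_t$, then $\Phi^N_\tau u\to\Phi_\tau u$ in $\W^s$, uniformly on $I_t$.

$(ii)$ If $\sup_{\tau\in I_t}\|\Phi^N_\tau u\|_s\le L$ for infinitely many $N$, then $u\in D_t$.

$(iii)$ If $\alpha=1$ or $F=\chi F_k$, then $D_t=\W^s$ for all $t$.
\end{lemma}
\begin{proof}
The maps $\Pi_NX_F\Pi_N$ are Lipschitz on bounded sets, uniformly in $N$, and converge pointwise to $X_F$. They therefore converge uniformly on the compact set $\{\Phi_\tau u:\tau\in I_t\}$, and Gr\"onwall's inequality gives $(i)$. In the setting of $(ii)$, part $(i)$ shows that the solution has norm at most $L$ as long as it exists in $I_t$. Hence it does not blow up there.

For $F=\chi F_k$, the second term of $X_F$ in \eqref{Xchi} does not change $|u_n|$. By \eqref{tame}, used with the exponents $s_0<s$, the first term is $O(\|u\|_s)$. For $\alpha=1$ and $F=F_k$, Lemma \ref{cubic} gives $\|X_F(u)\|_s\lesssim\|u\|_s$ along each orbit. In both cases Gr\"onwall's inequality gives $(iii)$.
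\end{proof}

\section{Probabilistic estimates}\label{s5}

Put $Q^N(u)=-\{K,F\}(\Pi_Nu)$. This equals $Q_k(\Pi_Nu)$ or $(\chi Q_k)(\Pi_Nu)$, because $\chi$ commutes with $K$. We call \emph{global cases} the three cases $F=F_2$, $\alpha=1$, and $F=\chi F_k$.

\begin{proposition}\label{prob}
The sequence $Q^N$ converges in $\gamma$-measure to a function $Q$. For every $L$, $X_F\circ\Pi_N\to X_F$ in $L^4(B_s(L)\times\T,\gamma\otimes dx)$. For every $\beta>0$,
\begin{equation}\label{exp}
\sup_N\int_\cB e^{\beta|Q^N|}\,d\gamma<\infty
\end{equation}
holds with $\cB=B_s(L)$. In the global cases it also holds with $\cB=B(R)$, for every $R$.
\end{proposition}

The main step is the next lemma. What matters is that its exponent $1-s$ is less than $\frac12$, whatever the degree of $Y$.

\begin{lemma}\label{mart}
Let $Y$ be a field and $L>0$. Uniformly in $N$, $x\in\T$ and $p\ge2$,
$$
\big\|1_{\{\|\Pi_Nu\|_s\le L\}}\,Y(\Pi_Nu)(x)\big\|_{L^p(\gamma)}\lesssim_Lp^{1-s}.
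$$
\end{lemma}
\begin{proof}
Condition on the moduli $|u_j|$, and assume $|u_j|\le Lw_j$ for $|j|\le N$. The phases of the $u_j$ are then independent and uniformly distributed.

Each term of $Y(\Pi_Nu)_n$ contains a monomial $\prod_ju_j^{a_j}\bar u_j^{b_j}$ with
$$
\sum_j(a_j-b_j)=1,\qquad\sum_jj(a_j-b_j)=n .
$$
Define its height as $h=\max\{|j|:a_j\ne b_j\}$. Then $|n|\le(2d+1)h$, where $d$ is the order of $Y$. Let $\Delta_h$ be the sum of the terms of height $h$ in $Y(\Pi_Nu)(x)$. It depends only on the phases with $|j|\le h$, and it has mean zero given those with $|j|<h$. So $(\Delta_h)$ is a martingale difference sequence.

We claim that $|\Delta_h|\lesssim_Lw_h$. This is clear if $d=0$. If $d\ge1$, a term of height $h$ has a leg $e_1\ne e_0$ with label $\pm h$, and $w_{\ell(e_1)}\lesssim w_n=w_{\ell(e_0)}$. We may therefore exchange the weight of $e_1$ for that of $e_0$:
$$
|\Delta_h|\lesssim L^{2d+1}\sum_{e_1\ne e_0}\ \sum_{\ell(e_1)=\pm h}|c(\ell)|\prod_{e\ne e_1}w_{\ell(e)}\lesssim_Lw_h .
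$$
The last step is Proposition \ref{tree}, applied at the leg $e_1$.

Use the triangle inequality for $h\le p$ and the Azuma--Hoeffding inequality for $h>p$. The conditional $L^p$ norm is then bounded by a constant times
$$
\sum_{h\le p}w_h+\sqrt p\,\Big(\sum_{h>p}w_h^2\Big)^{1/2}\lesssim p^{1-s}.\qedhere
$$
\end{proof}

The next lemma is of a standard type; compare \cite{B94,LW1}.

\begin{lemma}\label{L4}
Let $\|\cdot\|_*$ be the $L^4$ norm or, if $\alpha=1$, the $H^{1/4}$ norm. For all $\beta,R>0$,
$$
\sup_{N\le\infty}\int_{B(R)}e^{\beta\|\Pi_Nu\|_*^4}\,d\gamma<\infty .
$$
\end{lemma}
\begin{proof}
Recall that $H^{1/4}\subset L^4$. For large $t$, choose an integer $J\simeq_Rt^4$ such that $\|\Pi_J\Pi_Nu\|_*\le t/2$ on $B(R)$. The seminorm $\|(1-\Pi_J)\Pi_Nu\|_*$ has mean $O(1)$. As a function of $(g_n)$ it is Lipschitz for the $\ell^2$ distance, with constant $O(J^{1/4-\alpha})$. Gaussian concentration gives
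$$
\tilde\gamma(\|\Pi_Nu\|_*>t)\le\exp(-ct^2J^{2\alpha-1/2})\le\exp(-c_Rt^{8\alpha}),
$$
and $8\alpha>4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prob}]
Let $Y$ be a field, and write $Y^N=Y\circ\Pi_N$. For every $u\in\W^s$ we have $Y^N(u)\to Y(u)$ in $L^2(\T)$. By Lemma \ref{mart}, $Y^N$ is bounded in $L^6(B_s(L)\times\T)$. Hence $Y^N\to Y$ in $L^4(B_s(L)\times\T)$. Together with Lemma \ref{structure}, the continuity of the elements of $\sF$ and of $\chi$, and \eqref{Xchi}, this proves both convergence statements.

Next choose $a>4$ so large that $\nu=\frac{2a}{a-2}$ satisfies $\nu(1-s)<1$. This is possible because $s>\frac12$. On the event $\{\|\Pi_Nu\|_s\le L\}$ the $L^2$ norm of $Y^N$ is bounded, so
$$
\|Y^N\|_{L^4}^4\le\|Y^N\|_{L^2}^{4-\nu}\|Y^N\|_{L^a}^\nu\lesssim_L\|Y^N\|_{L^a}^\nu .
$$
By Minkowski's inequality and Lemma \ref{mart}, the $L^p(\gamma)$ norm of this quantity on that event is $O(p^{\nu(1-s)})$. It therefore has all exponential moments, uniformly in $N$. Since $Q_k\in\sQ$ and $|\int Y_1Y_2\overline{Y_3Y_4}|\le\sum_i\|Y_i\|_{L^4}^4$, we obtain
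\begin{equation}\label{exp2}
\sup_N\int_{\{\|\Pi_Nu\|_s\le L\}}e^{\beta|Q_k(\Pi_Nu)|}\,d\gamma<\infty .
\end{equation}
This proves \eqref{exp} for $\cB=B_s(L)$.

It remains to treat $\cB=B(R)$ in the global cases. For $F=\chi F_k$, apply \eqref{exp2} with $s_0$ in place of $s$. For $F=F_2$, we have $|Q_2|\le\|u\|_{L^4}^4+2M^2$. For $\alpha=1$, Lemmas \ref{structure} and \ref{cubic} give $|Q_k|\lesssim_R1+\|u\|_{H^{1/4}}^4$ on $B(R)$. In these last two cases Lemma \ref{L4} concludes the proof.
\end{proof}

\section{Quasi-invariance}\label{s6}

Let $\cB$ be one of the sets for which \eqref{exp} holds, and put
$$
U_t=\{u\in D_t:\Phi_\tau u\in\cB\ \ \forall\tau\in I_t\},\qquad U^N_t=\{u:\Phi^N_\tau u\in\cB\ \ \forall\tau\in I_t\}.
$$

\begin{proposition}\label{qi}
For every $T$ there is $C$ such that, for $|t|\le T$ and every Borel function $f\ge0$,
\begin{equation}\label{tr}
\int_{U_t}f\circ\Phi_t\,d\gamma\le C\|f\|_{L^2(\cB,\gamma)}.
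\end{equation}
In the global cases $\gamma(D_t)=1$ for all $t$.
\end{proposition}

Since the sets $U_t$ with $\cB=B_s(L)$ exhaust $D_t$, the maps $\Phi_t$ and $\Phi_{-t}$ preserve null sets.

We first treat the truncated flow. Set
$$
J^N_t(u)=\int_0^tQ^N(\Phi^N_\tau u)\,d\tau=K(\Pi_Nu)-K(\Pi_N\Phi^N_tu).
$$
The law of $\Pi_Nu$ has density proportional to $e^{-K-M}$, and $\Phi^N_t(U^N_t)=U^N_{-t}$. Liouville's theorem and the conservation of $M$ give
\begin{equation}\label{liou}
\int_{U^N_{-t}}f\,d\gamma=\int_{U^N_t}(f\circ\Phi^N_t)\,e^{J^N_t}\,d\gamma .
\end{equation}

\begin{lemma}\label{cru}
For $|t|\le T$, $p\ge1$ and Borel $f\ge0$, there are constants independent of $N$ such that
$$
\int_{U^N_t}e^{p|J^N_t|}\,d\gamma\le C_p,\qquad\int_{U^N_t}f\circ\Phi^N_t\,d\gamma\le C\|f\|_{L^2(\cB,\gamma)}.
$$
\end{lemma}
\begin{proof}
Let $\Theta$ be the supremum of the first integral over $|t|\le T$. It is finite because $Q^N$ is bounded on $\cB$ for fixed $N$. By Cauchy--Schwarz and \eqref{liou},
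$$
\int_{U^N_t}f\circ\Phi^N_t\,d\gamma\le\Big(\int_{U^N_t}(f\circ\Phi^N_t)^2e^{J^N_t}d\gamma\Big)^{1/2}\Big(\int_{U^N_t}e^{-J^N_t}d\gamma\Big)^{1/2}\le\|f\|_{L^2(\cB,\gamma)}\Theta^{1/2}.
$$
Jensen's inequality gives $e^{p|J^N_t|}\le|t|^{-1}\int_{I_t}e^{pT|Q^N\circ\Phi^N_\tau|}\,d\tau$. Also $U^N_t\subset U^N_\tau$ for $\tau\in I_t$. Taking $f=e^{pT|Q^N|}$ above, we find $\Theta\le\|f\|_{L^2(\cB,\gamma)}\Theta^{1/2}$. Hence $\Theta\le\int_\cB e^{2pT|Q^N|}d\gamma$, which is bounded by \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{qi}]
Every $u\in U_t$ belongs to $U^N_t$ for large $N$. For $\cB=B_s(L)$ this follows from Lemma \ref{flow}$(i)$. For $\cB=B(R)$ it holds because $U^N_t=B(R)$. Lemma \ref{cru} and Fatou's lemma now give \eqref{tr} for bounded continuous $f$. Such functions are dense in $L^2$ of the finite measure $\gamma+(\Phi_t)_*(1_{U_t}\gamma)$. So \eqref{tr} extends to bounded Borel functions, and then to all $f\ge0$ by monotone convergence.

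In the global cases, take $\cB=B(R)$. We have
$$
\sup_{|\tau|\le T}\|\Phi^N_\tau u\|_s\le\|u\|_s+\int_{-T}^T\|X_F(\Pi_N\Phi^N_\tau u)\|_s\,d\tau .
$$
By Lemma \ref{cru} and the polynomial growth of $X_F$, the integral of the right side over $B(R)$ is bounded uniformly in $N$. By Fatou's lemma, the left side is bounded along a subsequence for almost every $u\in B(R)$. Lemma \ref{flow}$(ii)$ gives $u\in D_T\cap D_{-T}$. Finally, $R$ and $T$ are arbitrary.
\end{proof}

\section{The transported density}\label{s7}

\begin{proposition}\label{dens}
Let $F=F_k$ or $F=\chi F_k$. Then \eqref{cov} holds for every Borel set $A\subset D_t$. In the global cases $f_t^{\pm1}\in L^p(\tilde\gamma)$ for all $p<\infty$.
\end{proposition}
\begin{proof}
\emph{Step 1: the Gaussian measure.} Take $\cB=B_s(L)$. By Proposition \ref{prob}, $Q^N\to Q$ in $L^2(\cB,\gamma)$. By \eqref{tr},
$$
J_t(u)=\int_0^tQ(\Phi_\tau u)\,d\tau
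$$
converges absolutely for almost every $u\in U_t$. It does not depend, up to a null set, on the representative of $Q$.

For all but countably many $L$, the sets $\{u\in D_{\pm t}:\sup_{\tau\in I_{\pm t}}\|\Phi_\tau u\|_s=L\}$ are null. For such $L$, Lemma \ref{flow} gives $1_{U^N_{\pm t}}\to1_{U_{\pm t}}$ almost everywhere. For any bounded continuous $G$, Lemma \ref{cru} and \eqref{tr} give
\begin{multline*}
\int_{U_t\cap U^N_t}|J^N_t-J_t|\,d\gamma\le C\|Q^N-G\|_{L^2(\cB,\gamma)}+C\|Q-G\|_{L^2(\cB,\gamma)}\\
+\int_{U_t}\int_{I_t}|G\circ\Phi^N_\tau-G\circ\Phi_\tau|\,d\tau\,d\gamma .
\end{multline*}
The last term tends to $0$ by dominated convergence, and $G$ can be taken arbitrarily close to $Q$. Hence $J^N_t\to J_t$ in measure on $U_t$. Since $1_{U^N_t}e^{J^N_t}$ is bounded in $L^2(\gamma)$, it converges to $1_{U_t}e^{J_t}$ in $L^1(\gamma)$.

We can now pass to the limit in \eqref{liou} for bounded continuous $f$. This shows that $1_{U_{-t}}\gamma$ is the image of $1_{U_t}e^{J_t}\gamma$ under $\Phi_t$. Letting $L\to\infty$, we obtain
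\begin{equation}\label{gauss}
\gamma(\Phi_t(A))=\int_Ae^{J_t}\,d\gamma,\qquad A\subset D_t .
\end{equation}

\emph{Step 2: the Gibbs measure.} The function $V$ is of class $C^1$ on $L^4(\T)$, and $\Pi_Nu\to u$ in $L^4(\T)$ almost surely. By Proposition \ref{prob}, $\{H,F\}(\Pi_Nu)$ converges in measure to
$$
\{H,F\}(u)=-Q(u)+DV(u)[X_F(u)].
$$
The same proposition and \eqref{tr} show that $\int_{I_t}\|X_F(\Phi_\tau u)\|_{L^4}\,d\tau<\infty$ for almost every $u\in D_t$. For such $u\in L^4$, the curve $\tau\mapsto\Phi_\tau u$ is absolutely continuous in $L^4$. The chain rule gives
$$
-\int_0^t\{H,F\}(\Phi_\tau u)\,d\tau=J_t(u)+V(u)-V(\Phi_tu).
$$
Together with \eqref{gauss} and the conservation of $M$, this proves \eqref{cov}.

\emph{Step 3: integrability.} In the global cases take $\cB=B(R)$, and let $\mathcal L=\bigcap_{p<\infty}L^p(\tilde\gamma)$. This space is stable under products and, by \eqref{tr}, under composition with $\Phi_t$. It contains $e^{|V|}$ by Lemma \ref{L4}. By Step 1, $J^N_t\to J_t$ in measure, so it contains $e^{|J_t|}$ by Lemma \ref{cru} and Fatou's lemma. Hence $f_t^{\pm1}\in\mathcal L$.
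\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
Since $e^{-V}\in\mathcal L$, we have $\mathcal L\subset L^p(\rho)$ for all $p<\infty$. Theorem \ref{th1} thus follows from Propositions \ref{qi} and \ref{dens} with $F=F_2$.

For Theorem \ref{th2}, each $\Phi_1^{F_k}$ is a homeomorphism between open neighbourhoods of its fixed point $0$. So $D$ is an open neighbourhood of $0$. Applying Proposition \ref{dens} to each factor of $\Psi_r$ gives \eqref{covr}. In $(ii)$ and $(iii)$, the flows are global by Lemma \ref{flow}$(iii)$, and the extension to $L^2$ was obtained in Section \ref{s3}. The density and its reciprocal are products of elements of $\mathcal L$ composed with these flows, so they belong to $\mathcal L$.
\end{proof}

\section{Divergence of the exact fractional normal form}\label{s8}

In this section $\kappa=0$ and $p=2\alpha\in(1,2)$. We write $G[\fn]$ for the coefficient of a monomial $\fn$ in $G$. Consider
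$$
\fm=u_{n_1}u_{n_2}u_{-n_3}\bar u_{n_4}\bar u_0^2,\qquad n_1>n_2>n_3>0,\qquad n_4=n_1+n_2-n_3 .
$$
We shall choose $\fm$ nearly resonant, and show that each further step of \eqref{lie} multiplies its contribution by about $|u_0|^2/\Omega(\fm)$. By \eqref{Z2}, for $\fn=\prod_nu_n^{a_n}\bar u_n^{b_n}$ with $\sum_n(a_n-b_n)=0$,
\begin{equation}\label{Zb}
\{Z_2,\fn\}=i\sigma\sum_n(a_n-b_n)|u_n|^2\fn .
\end{equation}

\begin{lemma}\label{near}
There is a sequence of monomials $\fm$ with $n_1\to\infty$ and $(n_2/n_1,n_3/n_1)\to(y,z)$, where $0<z<y<1$, such that
$$
0<|\Omega(\fm)|\lesssim n_1^{p-2},\qquad|P_3[\fm]|\simeq n_1^{-p}.
$$
\end{lemma}
\begin{proof}
\emph{The resonant curve.} We have $\Omega(\fm)=n_1^pg(n_2/n_1,n_3/n_1)$, where
$$
g(y,z)=1+y^p+z^p-(1+y-z)^p .
$$
For $0<y<1$ we have $g(y,0)<0<g(y,y)$ and $\partial_zg>0$. So $g(y,\cdot)$ has a unique zero $z(y)\in(0,y)$, which is analytic in $y$. The equation $(1+y-z)^p-1=y^p+z^p$ shows that, as $y\to0$,
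\begin{equation}\label{asy}
y-z(y)\sim\tfrac2py^p .
\end{equation}
In particular $z(y)$ is not affine.

\emph{The coefficient.} We have $P_3=\{Z_2,F_2\}+\frac12\{Q_2,F_2\}$. By \eqref{Zb} the first term does not contain $\fm$, which is divisible by no action. The second is given by
$$
\{Q_2,F_2\}=\sum\Big(\frac1{\Omega'}-\frac1{\Omega''}\Big)u_{j_1}u_{j_2}\bar u_{j_3}\,u_{l_3}\bar u_{l_1}\bar u_{l_2}.
$$
Here the sum is over $n=j_1+j_2-j_3=l_1+l_2-l_3$ with
$$
\Omega'=\omega_{j_1}+\omega_{j_2}-\omega_{j_3}-\omega_n\ne0,\qquad\Omega''=\omega_n+\omega_{l_3}-\omega_{l_1}-\omega_{l_2}\ne0 .
$$
For the terms equal to $\fm$ we have $\Omega'+\Omega''=\Omega(\fm)$. There are three choices of $l_3$, each with two orderings of $(j_1,j_2)$. Either $j_3=n_4$, in which case $\Omega''=2\omega_{l_3}$, or $j_3=0$, with two orderings of $(l_1,l_2)$. Therefore, if $(n_2/n_1,n_3/n_1)\to(y,z)$ with $z=z(y)$, then $n_1^pP_3[\fm]\to2\mathcal A(y)$, where
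$$
\mathcal A(y)=-\frac12-\frac1{2y^p}-\frac1{2z^p}+\frac2{y^p+z^p-(y-z)^p}+\frac2{1+y^p-(1+y)^p}+\frac2{1+z^p-(1-z)^p}.
$$
Let $y\to0$ and use \eqref{asy}. The last two denominators are $-py+O(y^p)$ and $py+O(y^p)$, so the last two terms add up to $O(y^{p-2})$. Also
$$
\frac2{y^p+z^p}-\frac1{2y^p}-\frac1{2z^p}=-\frac{(y^p-z^p)^2}{2y^pz^p(y^p+z^p)}=O(y^{p-2}),
$$
while
$$
\frac2{y^p+z^p-(y-z)^p}-\frac2{y^p+z^p}\simeq y^{p(p-2)}.
$$
Since $p(p-2)<p-2<0$, we get $\mathcal A(y)\to+\infty$. By analyticity we can fix a rational $y\in(0,1)$ with $\mathcal A(y)\ne0$ and $z''(y)\ne0$.

\emph{Lattice points.} It remains to find integers with $n_1\to\infty$, $n_2/n_1\to y$ and
\begin{equation}\label{dio}
0<|n_3-n_1z(n_2/n_1)|\lesssim n_1^{-1}.
\end{equation}
If $z(y)$ is irrational, take $n_1$ a multiple of the denominator of $y$ and $n_2=yn_1$, and apply Dirichlet's theorem.

Otherwise let $b$ be a common denominator of $y$ and $z(y)$. Take $n_1=t\in b\Z$ and $n_2=ty+v$, with $v$ a large integer. Modulo $1$, the number $n_1z(n_2/n_1)$ equals $\psi(t)=t\big(z(y+v/t)-z(y)\big)$. For fixed $c>0$ and real $t\in[cv^2,2cv^2]$,
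$$
\psi'(t)=-\tfrac12z''(y)\,v^2t^{-2}(1+o(1))\qquad\text{as }v\to\infty .
$$
If $c$ is small, $\psi$ is strictly monotone and varies by more than $3$ on this interval. Between consecutive multiples of $b$ it moves by $O(1/t)$. So it crosses an integer between two such multiples, and at least one of them gives \eqref{dio}.
\end{proof}

Along this sequence put $\varepsilon=n_1^{-p}$, $\eta=|\Omega(\fm)|$ and $\fm_k=|u_0|^{2(k-3)}\fm$. Both $\varepsilon$ and $\eta$ tend to $0$.

\begin{lemma}\label{growth}
For every $k\ge3$, $|F_k[\fm_k]|\simeq\varepsilon\eta^{2-k}$ when $n_1$ is large.
\end{lemma}
\begin{proof}
Give momentum $n$ to $u_n$ and momentum $-n$ to $\bar u_n$. Every nonempty proper subset of $\{n_1,n_2,-n_3,-n_4\}$ has a sum of modulus $\simeq n_1$. Let $\mathcal M$ be the set of monomials whose nonzero momenta are the nonzero block sums of some partition of this set. For homogeneous $G$, put $|G|=\max_{\fn\in\mathcal M}|G[\fn]|$.

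Suppose that a monomial of $\mathcal M$ arises in the bracket of two monomials of total momentum zero. Then each of the two is obtained from it by merging some factors into one, so both lie in $\mathcal M$. The number of possibilities is bounded in terms of the degree. Hence
$$
|\{G,G'\}|\lesssim|G|\,|G'| .
$$

The divisor of $\fn\in\mathcal M$ is a signed sum of the $p$-th powers of the moduli of the block sums.
\begin{itemize}
\item With at most two blocks, it is $0$ or has modulus $\simeq n_1^p$.
\item With three blocks, of moduli $x,x',x+x'$, its modulus is at least $(x+x')^p-x^p-x'^p\gtrsim n_1^p$.
\item With four blocks, it is $\pm\Omega(\fm)$ or has modulus at least $2n_3^p-\eta$. The first alternative needs three equal signs, so it does not occur for the quartic monomials of $V$.
\end{itemize}
Therefore $|F_2|\lesssim\varepsilon$, and $|F_k|\le\eta^{-1}|P_k|$ for $k\ge3$.

Let $H^{(k)}_l$ be the part of degree $2l$ of $H^{(k)}$. We claim that, for $k\ge2$,
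\begin{equation}\label{ind}
|H^{(k)}_l|\lesssim\varepsilon\eta^{3-l}\quad(3\le l\le k+1),\qquad|H^{(k)}_l|\lesssim\varepsilon^2\eta^{3-l}\quad(l\ge k+2).
\end{equation}
For $k=2$ this follows from $|H^{(2)}_l|\lesssim\varepsilon^{l-2}$. Let $k\ge3$ and assume \eqref{ind} for $k-1$. Then $|F_k|\lesssim\varepsilon\eta^{2-k}$, and
$$
H^{(k)}=H^{(k-1)}-Q_k+\{Z_2,F_k\}+\mathcal R .
$$
Here $\mathcal R$ is a combination of terms $\ad_{F_k}^jG$ with $j\ge1$, where $G$ is $Q_k$, $\{Z_2,F_k\}$, or $H^{(k-1)}_l$ with $l\ge3$. Each such $G$, of degree $2l\ge6$, satisfies $|G|\lesssim\varepsilon\eta^{3-l}$. A bracket with $F_k$ raises $l$ by $k-1$ and multiplies the bound by at most $C\varepsilon\eta^{1-k}$. So $\mathcal R$ only has parts with $l\ge k+2$, and they obey the second bound in \eqref{ind}. This proves the claim.

It also shows that $P_{k+1}=\{Z_2,F_k\}+H^{(k-1)}_{k+1}$ for $k\ge3$. The only action dividing $\fm_{k+1}$ is $|u_0|^2$. By \eqref{Zb} and \eqref{ind},
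$$
P_{k+1}[\fm_{k+1}]=-\frac{2\sigma}{\Omega(\fm)}P_k[\fm_k]+O(\varepsilon^2\eta^{2-k}).
$$
Starting from Lemma \ref{near}, induction gives $|P_k[\fm_k]|\simeq\varepsilon\eta^{3-k}$. Dividing by $\Omega(\fm_k)=\Omega(\fm)$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The function $G_N=\partial_{\bar u_0}F_k(\Pi_Nu)$ is a homogeneous polynomial of degree $2k-1$ in finitely many $g_n,\bar g_n$. Its projection on the Wiener chaos of order $2k-1$ is obtained by replacing each monomial with its Wick product. These products are orthogonal and have norm at least $1$. If $N\ge n_4$, the monomial $\fm_k/\bar u_0$ alone gives
$$
\|G_N\|_{L^2(\gamma)}\gtrsim n_1^{-2p}\,|F_k[\fm_k]|\gtrsim n_1^{(2-p)(k-2)-3p}.
$$
The exponent is positive exactly when $k>2+\frac{3\alpha}{1-\alpha}$. Hence $\|G_N\|_{L^2(\gamma)}\to\infty$.

The Carbery--Wright inequality \cite[Theorem 8]{CW} states that a polynomial $G$ of degree at most $d$ on a finite-dimensional Gaussian space satisfies
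$$
\gamma(|G|\le L)\le Cd\,\big(L/\|G\|_{L^2(\gamma)}\big)^{1/d},
$$
with an absolute constant $C$. Therefore $\gamma(|G_N|\le L)\to0$ for every $L$.
\end{proof}

\end{document}
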